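# A-OPTIMAL INCOMPLETE BLOCK DESIGNS NEED NOT BE BINARY

Claude

*Autonomous unpublished manuscript*

An incomplete block design is binary if no treatment is repeated within a block. Nonbinary designs can be optimal under criteria that emphasize the largest variances. We consider whether this can also happen under the $A$-criterion, the average variance of all pairwise comparisons, and show that it can. For $b$ blocks of size 52 and $48b+\lceil(\log b)^4\rceil$ treatments, with $b$ sufficiently large, *no $A$-optimal design is binary*. Every $A$-optimal design has a treatment that occurs three times in each of an unbounded number of blocks. The proof reduces the comparison of designs to an inequality for a single block.

**1. Introduction.** When blocks are too small to hold all the treatments, it seems wasteful to use a treatment twice in one block. Binary designs maximize the trace of the information matrix, a fact that underlies Kiefer's [7] proof of the optimality of balanced incomplete block designs. Searches for optimal designs are therefore commonly confined to the binary class.

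For some criteria this restriction is known to be unsafe. Bagchi [1] constructed nonbinary $E$-optimal designs, and Shah and Das [12] showed that binary designs are not always best under that criterion. Morgan and Uddin [11] gave infinite series of nonbinary designs that beat all binary competitors under the $MV$-criterion, and under the $\Phi_p$-criterion for large $p$. Repeating a control can also be optimal when only comparisons with the control matter; see Majumdar and Notz [9]. None of these results covers the ordinary $A$-criterion, $p=1$. To our knowledge, it has remained open whether an $A$-optimal incomplete block design can always be taken to be binary. We answer this in the negative.

Our examples have average replication just below $13/12$. Designs with such low replication are discussed by Bailey and Cameron [2] and Bailey and Mukerjee [3]. We use the electrical interpretation of the Levi graph described in [2]. For blocks of size two, Johnson and Walters [6] studied the $A$-criterion through resistances to a root and local bounds, and our approach is related to theirs. Comparing closed walks with those of a covering tree is also an established technique; see McKay [10].

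Section 2 contains the notation. The structure of optimal designs is derived in Section 3, and Section 4 discusses the scope of the result. Proofs of the lemmas of Section 3 are in Section 5.

**2. Setup and basic results.** Consider $v$ treatments in $b$ blocks of $k<v$ units, under the usual model with additive fixed block and treatment effects and uncorrelated errors of variance one. If design $d$ has incidence matrix $N$ and replications $r_t$, its information matrix is $C=\operatorname{diag}(r_t)-NN'/k$. A connected design is *$A$-optimal* if it minimizes
$$\Phi(d)=\operatorname{tr}C^+$$
among all connected designs with the same $v,b,k$.

The *Levi graph* has a vertex for each block and each treatment, and an edge of resistance one for each unit. The Schur complement of its Laplacian onto the treatments is $C$. We use standard facts about electrical networks, for which see Lyons and Peres [8].

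For a probability vector $\pi$ on the vertices, let $\mathcal R(t,\pi)$ be the energy of the unit current that enters at $t$ and leaves according to $\pi$. If $\pi$ is uniform on the treatments, this is $C^+_{tt}$. A sum of squares is least about the mean, so for every $\pi$,
$$\Phi(d)\le\sum_t\mathcal R(t,\pi).\tag{2.1}$$

LEMMA 2.1. *Let $u=C^+(e_t-e_{t'})$, $Q=u'u$ and $R=u_t-u_{t'}$. Merging $t$ and $t'$ into one treatment reduces $\Phi$ by at least $Q/R$. The diagonal entry of the new $C^+$ at the merged treatment is at most $\{v/(v-1)\}^2C^+_{tt}$.*

PROOF. Shorting $t$ to $t'$ replaces $C^+$ by $C^+-uu'/R$. The trace of this matrix is a sum as in (2.1) for the merged design, with the merged treatment counted twice. This gives the first assertion. Passing to the new uniform distribution multiplies $e_t-\pi$ by $v/(v-1)$, which gives the second. □

From now on, $k=52$. We call a treatment a *singleton*, a *link* or a *hub* according as its replication is 1, 2 or at least 3. A block has *type* $(n_1,n_2)$ if $n_1$ of its units receive links and $n_2$ receive hubs. The *link graph* is the multigraph whose vertices are the blocks and whose edges are the links. Distances between blocks, and balls, refer to this graph.

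The *reference tree* is the infinite design whose blocks all have type $(8,0)$ and whose link graph is a tree. Deleting a link leaves two *branches*. Each has conductance 3 to infinity, the positive solution of $X=7X/(2X+1)$. Hence the resistances to infinity of a block, a singleton and a link are
$$7/24,\qquad 31/24,\qquad 2/3.\tag{2.2}$$
If a block is held at potential 1, its links have potential $4/7$ and its neighbors $1/7$. The sum $q$ of the squared treatment potentials on and beyond one of its links satisfies $q=16/49+(44+7q)/49$, so
$$q=10/7.\tag{2.3}$$

Finally, put $\theta=17/3$ and $s=52b-v=\sum_t(r_t-1)$, and define
$$\mathcal E(d)=\Phi(d)+\theta s-\tfrac{493}{6}\,b.$$
For given $v$ and $b$, minimizing $\Phi$ is the same as minimizing $\mathcal E$.

**3. Optimal designs.** We first show that almost all blocks of a good design have type $(8,0)$, $(6,1)$ or $(1,3)$. We then show that almost all hub units in the blocks of type $(1,3)$ must receive the same treatment.

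3.1. *A bound for each block.* Let $h_B=1/10$ if block $B$ has $n_1+n_2\le2$, and $h_B=0$ otherwise. In the universal covering tree of the Levi graph, ground infinity and join each lift of $B$ to ground with conductance $h_B$. Let $\widetilde R_t$ be the resistance to ground of a lift of $t$, and $M=M_B$ the conductance to ground of a lift of $B$.

For a unit of $B$ that receives a link or a hub, let $\gamma$ be the part of $M$ that passes through that unit. Put $X=M-\gamma$ and $x=X/(1+X)$. The series and parallel laws give
$$M=h_B+\sum_{\text{units of }B}\gamma,\qquad \gamma=\frac{(r_t-1)\bar x}{1+(r_t-1)\bar x},\qquad \widetilde R_t=\Big(\sum_{\text{units of }t}x\Big)^{-1},$$
where $\bar x$ is the mean of $x$ over the other units of the same treatment $t$. A singleton has $\gamma=0$ and $\widetilde R_t=1+1/M$. Induction on finite truncations of the tree gives $X\ge1/10$.

For a link unit, put $\delta=\gamma-3/7$, so that $-3/7\le\delta\le1/14$. For a hub unit, put $y=1/r_t$, $z=y(1-y)$ and $\bar X=\bar x/(1-\bar x)$, and let
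$$\varepsilon=1-\gamma=y+\frac{z}{\bar X+y}.\tag{3.1}$$
Define
$$\chi(X)=\begin{cases}\dfrac{X-3}{10},&X\le3,\\[2mm] \dfrac5{12}-\dfrac{10}{7X+3},&X\ge3,\end{cases}\qquad
\psi(\delta)=\begin{cases}3.9\,\delta,&\delta\le0,\\[1mm] \dfrac{63}{4}\cdot\dfrac{\delta}{24/7+\delta},&\delta\ge0.\end{cases}$$
Let $\varphi(x)=x/(1-x)$ for $x\le7/8$, continued along its tangent for $7/8\le x\le1$. Then $\varphi$ is convex and $\min(X,7)\le\varphi(x)\le\min(X,15)$. For a hub unit, put
$$\tau=-\theta y+y^2(1+1/X)+0.4z\{\varphi(\bar x)-\varphi(x)\}.$$
To a block of type $(n_1,n_2)$ we assign
$$F_B=\frac{52-n_1-n_2}{M}-\frac{181}{6}+\sum_{\text{link units}}\Big\{\frac{13}{6}+\psi(\delta)-\chi(X)\Big\}+\sum_{\text{hub units}}\Big\{\frac{14}{3}+\tau\Big\}.\tag{3.2}$$

LEMMA 3.1. *For every connected design, $\sum_t\widetilde R_t+\theta s-\frac{493}{6}b\ge\sum_BF_B$.*

LEMMA 3.2. *There is an absolute constant $c_0>0$ such that:*

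(i) *$F_B\ge c_0\sum\max(-\delta,0)$ if $B$ has type $(8,0)$;*

(ii) *$F_B\ge c_0(\sum|\delta|+\sum\varepsilon)$ if $B$ has type $(6,1)$ or $(1,3)$;*

(iii) *$F_B\ge c_0$ for every other type.*

3.2. *Nearly optimal designs.* Let
$$\ell=\log b,\qquad\rho=\lceil\ell^4\rceil,\qquad v=48b+\rho,$$
so that $s=4b-\rho$. Limits are taken as $b\to\infty$. A design is *nearly optimal* if its value of $\Phi$ exceeds the minimum by at most $1/100$. All estimates are uniform over such designs.

LEMMA 3.3. *A nearly optimal design satisfies $\mathcal E(d)\le O(\ell^3)$.*

Call a block *$L$-clean* if its ball of radius $L$ induces a tree in the link graph and $F_B\le c_0100^{-2L-2}$ throughout that ball.

LEMMA 3.4. *A nearly optimal design has the following properties.*

(i) *$\sum_BF_B=O(\ell^3)$ and $\|C^+\|=O(\ell^3)$.*

(ii) *There are $2\rho+O(\ell^3)$ blocks of type $(1,3)$.*

(iii) *For every $L\ge2$, all but $\ell^3e^{O(L\log L)}$ blocks are $L$-clean.*

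(iv) *In the ball of radius $L$ about an $L$-clean block, either all blocks have type $(8,0)$ or $(1,3)$, or one has type $(6,1)$ and all the others have type $(8,0)$.*

3.3. *The main result.* We add two treatments to a nearly optimal design, and then remove two by merging.

LEMMA 3.5. *Let $d$ be nearly optimal and $b$ large. There are $\rho^4+1$ disjoint balls of radius $\lfloor\sqrt\ell\rfloor$, each isomorphic to a ball of the reference tree. By altering blocks within distance 2 of their centers, one obtains a connected design $d_1$ with $v+2$ treatments and*
$$\Phi(d_1)\le\Phi(d)+\tfrac{23}{2}+o(1).$$
*In $d_1$, a new hub $H_0$ occurs once in each of $\rho^4$ centers, which have type $(6,1)$, and three times in each of two blocks of type $(1,3)$. All other types are unchanged. The diagonal entry of $C^+$ at $H_0$ is $O(\rho^{-4})$.*

Fix a large absolute constant $L_0$. A hub unit of $d$ is *regular* if its block is $2L_0$-clean. A hub is *good* if at most a proportion $\ell^{-1/2}$ of its units are irregular.

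LEMMA 3.6. *For large $b$, merging a good hub of $d$ with $H_0$ reduces $\Phi(d_1)$ by at least $5.76$. Merging a second good hub with the resulting treatment gives a further reduction of at least $5.76$.*

THEOREM 3.7. *Let $k=52$ and $v=48b+\lceil(\log b)^4\rceil$. Every nearly optimal design has a treatment that occurs three times in each of at least $(2-o(1))(\log b)^4$ blocks. In particular, for all sufficiently large $b$, no $A$-optimal design is binary, and every binary design exceeds the minimum of $\operatorname{tr}C^+$ by more than $1/100$.*

PROOF. Suppose that a nearly optimal $d$ has two good hubs. Lemmas 3.5 and 3.6 give a connected design with the original $v,b,k$ whose criterion value is at most
$$\Phi(d)+11.5-11.52+o(1).$$
For large $b$, this contradicts near optimality. So there is at most one good hub.

By Lemma 3.4(iii), there are $O(\ell^3)$ irregular hub units. The hubs that are not good therefore occupy $O(\ell^{7/2})=o(\rho)$ units in all. By Lemma 3.4(ii), $(2-o(1))\rho$ blocks of type $(1,3)$ contain none of these units. In each of them, all three hub units receive the unique good hub. □

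**4. Scope of the result.** The block size 52 is chosen because, in the reference tree, two links of a block can then be exchanged for one connection to ground at exactly zero cost; see (5.8). A large hub can thus be created at a fixed cost, which is $35/6-\theta=1/6$ on the scale of $\mathcal E$. Blocks of type $(1,3)$ need three hub units. A binary design needs three hubs to supply them, while a nonbinary design needs only one.

We have not estimated how large $b$ must be. The gain that we establish is tiny relative to $\Phi$, so the theorem concerns exact optimality and gives no reason to avoid binary designs in practice. It says nothing about the $D$-criterion, or about the smallest block size for which binarity can fail.

**5. Proofs.**

PROOF OF LEMMA 3.1. For a link with units 1 and 2, we claim that
$$\frac1{x_1+x_2}+\chi(X_1)+\chi(X_2)-\psi(\delta_1)-\psi(\delta_2)\ge\frac23.\tag{5.1}$$
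Here $\gamma_2=X_1/(2X_1+1)$. For $X_1<3$, the derivative of the left side with respect to $X_1$ is at most $0.1-4.9/(2X_1+1)^2\le0$, since $x_2\le1$. So we may assume $X_1,X_2\ge3$.

Put $w_i=(X_i-3)/(7X_i+3)\in[0,1/7]$. Then $\chi(X_i)=35w_i/12$, $\psi(\delta_{3-i})=9w_i/4$ and
$$\frac1{x_1+x_2}=\frac23\cdot\frac{(1-w_1)(1-w_2)}{1-w_1w_2}\ge\frac23(1-w_1-w_2).$$
Since $35/12-9/4=2/3$, (5.1) follows.

For a hub, the Cauchy–Schwarz inequality gives $\widetilde R_t\ge\sum y^2(1+1/X)$, and convexity gives $\sum\varphi(\bar x)\le\sum\varphi(x)$. Hence $\widetilde R_t+\theta(r_t-1)\ge\sum(\theta+\tau)$. Sum over all treatments, with $1+1/M$ for each singleton, and collect the terms by blocks. □

PROOF OF LEMMA 3.2. For any number $P$, (3.2) can be written as
$$F_B=\beta-Ph_B+\sum_{\text{link units}}f(\delta)+\sum_{\text{hub units}}g,\tag{5.2}$$
where
$$\beta=\frac{52}M-\frac{181}6+PM,\qquad g=g_0+\tau+P\varepsilon,\qquad g_0=\frac{14}3-\frac1M-P,$$
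$$f(\delta)=\frac{13}6-\frac1M+\psi(\delta)-\chi\Big(M-\frac37-\delta\Big)-P\Big(\frac37+\delta\Big).$$
For $0\le p\le35/8$, we have
$$0.4\varphi(\bar x)+p/(\bar X+y)\ge2\sqrt{0.4p}-0.4y.\tag{5.3}$$
This is the arithmetic–geometric mean inequality if $\bar X\le7$. Otherwise the left side is at least 2.8, which suffices.

*Step 1: $M\le2$.* A link term in (3.2) is at least $13/6+3.9(\gamma-3/7)+0.1$. A hub term is at least $14/3-(\theta+0.8)y$, and has $\gamma\le1-y$. Both are thus at least $0.59+2.5\gamma$. With $n=n_1+n_2$,
$$F_B\ge(52-n)/M+0.59n+2.5(M-h_B)-181/6.$$
This is linear in $n$ and exceeds $1/2$ at $n=0$ and at $n=52$.

*Step 2: $M\ge5$.* Take $P=4$, $3.4$ and $2.5$ on $[5,6.6]$, $[6.6,10]$ and $[10,\infty)$, respectively. Then $h_B=0$ and $\beta\ge1/30$. Since $\chi(X)\le5/12-1/M$, we have $f\ge1/28-\delta/10>0$. By (3.1), (5.3) and $y\le1/3$,
$$g\ge\frac{26}9-\frac1M-\frac{2P}3+\frac29\min\Big\{0,\ 2\sqrt{0.4P}-\frac2{15}-0.4\min(M,15)\Big\}.$$
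On each of the first two intervals this is concave and exceeds $0.01$ at both ends. On the third it exceeds $0.2$. Hence $F_B\ge1/30$.

*Step 3: $f,g\ge0$ for $2\le M\le5$.* We choose $P$ as follows.

| | $M\le24/7$ | $M\ge24/7$ |
|---|---|---|
| $P$ | $14/3-1/M$ | $49/12+1/M$ |
| $\beta$ | $(7M-24)(4M-13)/(6M)$ | $(7M-24)(7M-26)/(12M)$ |
| $f(0)$ | $(24/7-M)\{1/10-1/(6M)\}$ | $0$ |
| $g_0$ | $0$ | $(7M-24)/(12M)$ |

We have $25/6\le P\le35/8$ and $0\le\chi'\le0.122$, and $\psi(\delta)\ge4.5\delta$ on $[0,1/14]$. Hence $f(\delta)\ge f(0)\ge0$.

For a hub unit, use $1+1/X\ge5/3-X/9$, $\varphi(x)\le X$ and $X=M-1+\varepsilon$. Then apply (5.3) with $p-0.4z-y^2/9$ in place of $p$. For $4\le p\le35/8$ and any $S\le2\{0.4(p-0.4z-y^2/9)\}^{1/2}$, this gives
$$\tau+p\varepsilon\ge y\Theta(y),\qquad\Theta(y)=p-\theta+\frac{y(47/3-M)}9+(1-y)\{S-0.4(M-1+2y)\}.\tag{5.4}$$
Note that $0.4z+y^2/9\le0.102$. For fixed $S\ge2.55$, the quadratic $\Theta$ is decreasing on $[0,1/3]$. If also $M\le3.75$, then $y\Theta(y)$ is concave there. Moreover,
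$$\Theta(1/3)\ge p+2S/3-4.998-0.304M.$$

Take $p=P$. For $M\le24/7$, the value $S=2.55$ gives
$$\Theta(1/3)\ge1.368-1/M-0.304M>0.$$
For $M\ge24/7$, the value $S=2.586$ gives
$$g_0+\Theta(1/3)/3\ge0.853-5/(3M)-0.102M>0.$$
Both lower bounds are concave, so only the endpoints need checking. Since $g\ge g_0+\min\{0,\Theta(1/3)/3\}$, we obtain $g\ge0$.

If $h_B>0$, then $M\le2.1$ and $\beta>3$. Thus $F_B\ge0.01$ unless $3.2\le M\le3.75$. We assume this range from now on. In it, $h_B=0$, $P\ge4.35$, and $\chi'\ge0.1$ on $(0,M-3/7]$. Therefore
$$f(\delta)\ge f(0)+0.22\,\delta^++0.32\,\delta^-,\tag{5.5}$$
where $\delta^\pm=\max(\pm\delta,0)$. Also, $\beta\ge-0.0112$ when $M\le24/7$.

*Step 4: some hub unit has $y\ge1/25$.* Put $m=(7M-24)^+\le2.25$, and use (5.4) with $p=P$ and $S=2.607$. Then
$$\Theta(1/3)\ge P-3.26-0.304M\ge0.072-0.056m,$$
$$\Theta(1/25)\ge P-2.742-0.389M\ge0.299-0.068m.$$
By concavity and Step 3,
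$$F_B\ge\beta+g_0+\min(0.024-0.019m,\ 0.0119-0.003m).$$
For $M\le24/7$, this is at least $0.0007$. For $M\ge24/7$, we have $\beta+g_0=m(m-1)/(12M)$ with $41\le12M\le45$. With the first term of the minimum, either extreme denominator gives a quadratic in $m$ with negative discriminant. With the second term, the sum exceeds $0.002$. So $F_B$ is bounded away from zero.

*Step 5: every hub unit has $y\le1/26$.* Now $0.4z+y^2/9\le0.015$. Use (5.4) with
$$(p,S)=(4.12,\,2.562),\quad(4.17,\,2.578),\quad(4.25,\,2.6)$$
on $[3.2,24/7]$, $[24/7,25/7]$ and $[25/7,3.75]$, respectively. In each case $\Theta(1/26)>0.005$ at the right endpoint, and hence on the whole interval. Thus $g\ge g_0+\kappa\varepsilon$, where $\kappa=P-4.12$, $0.19$ and $0.1$ on the three intervals. If $n_2=0$ and $M\ge24/7$, we take $\kappa=0.32$ instead.

By (5.2) and (5.5), $F_B\ge F_0+W$, where
$$F_0=\beta+n_1f(0)+n_2g_0,\qquad W=0.22\sum\delta^++\kappa\Big(\sum\delta^-+\sum\varepsilon\Big).$$
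Put $\Lambda=3n_1/7+n_2$. Since $M=\Lambda+\sum\delta-\sum\varepsilon$,
$$W\ge W_0:=0.22(M-\Lambda)^++\kappa(\Lambda-M)^+.$$
The value $\Lambda=24/7$ corresponds exactly to types $(8,0)$ and $(1,3)$, and $\Lambda=25/7$ to type $(6,1)$. We show that $F_0+0.99W_0$ is nonnegative for these types and bounded away from zero for the others. This proves the lemma, except for type $(8,0)$ with $M>24/7$, which is left to Step 6.

First let $M\le24/7$.

- If $\Lambda\le22/7$, then $W_0>0.01$. Either $M\le13/4$ and $F_0\ge0$, or $0.99W_0>0.023$ and $F_0\ge-0.0112$.
- If $\Lambda=23/7$, the type is $(3,2)$ and $F_0=(24/7-M)\{44/(3M)-131/30\}$. This is positive for $M\le3.35$. For larger $M$, $0.99W_0>0.014$.
- If $\Lambda\ge24/7$, then
$$\beta+0.99W_0\ge(24/7-M)(14.17/M-4.13)+0.99\kappa(\Lambda-24/7),$$
and $14.17/M>4.13$.

Next let $M\ge24/7$. Here $F_0=(7M-24)(7M-26+n_2)/(12M)>-0.025$.

- If $n_2\ge2$, then $F_0\ge(7M-24)^2/(12M)$. This bound and $W_0$ vanish together only if $\Lambda=24/7$.
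- If $n_2=1$ and $\Lambda\le22/7$, then $0.99W_0>0.06$.
- If $n_2=1$ and $\Lambda\ge25/7$, then $F_0\ge-\frac{49}{300}(25/7-M)^+$, and $49/300<0.99\cdot0.19$. When $\Lambda\ge4$, the resulting sum exceeds $0.02$.
- If $n_2=0$ and $n_1\ne8$, then $\Lambda\le3$ or $\Lambda\ge27/7$, so $0.99W_0>0.033$.

*Step 6: type $(8,0)$ with $\xi=M-24/7>0$.* Direct substitution gives $f(0)=0$ and $f(\xi)=-\beta$. If $\beta\ge0$, assertion (i) follows from (5.5), so suppose $\beta<0$.

The formula for $f$ is concave on $[0,\xi]$, because $\psi''<-2$ and $|\chi''|<0.08$ there. It is also increasing on $[0,1/14]$. Hence each positive $\delta$ has $f(\delta)\ge\min(\delta/\xi,1)f(\xi)$. Since $\sum\delta^+\ge\xi$, these terms sum to at least $-\beta$. Thus $F_B\ge0.32\sum\delta^-$. □

PROOF OF LEMMA 3.3. It suffices to exhibit one design satisfying the bound. Put $j=\lceil\ell^2\rceil$, $m=\rho+j-1$ and $b_0=b-2m$. Take $b_0$ blocks of type $(8,0)$, with link graph generated by four independent uniform permutations. Loops and multiple edges are allowed.

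Let $A$ be the transition matrix of simple random walk on this graph. Friedman [5] proved that, with probability tending to one, every nontrivial eigenvalue of $8A$ has modulus at most $2\sqrt7+0.1$. The nontrivial eigenvalues of $A$ then have modulus below $0.9$.

Let $p_n$ be the $n$-step return probability on the 8-regular tree, so that $\sum p_n=7/6$. A nonempty reduced word of length at most $n$ in the permutations fixes a given point only if its trajectory revisits a point. Exposing the trajectory step by step bounds the probability of this by $n^2/(b_0-n)$. So for $n=O(\ell)$, the nonnegative variable $\operatorname{tr}A^n-b_0p_n$ has mean at most $2n^2$.

The Schur complement onto the blocks is $D=4(I-A)$. Use Markov's inequality for the sum over $n$ up to a large multiple of $\ell$, and the eigenvalue bound for the remainder. We obtain a graph with $\|D^+\|=O(1)$ and
$$\operatorname{tr}D^+=\tfrac14\sum_{n\ge0}(\operatorname{tr}A^n-1)\le\tfrac7{24}b_0+O(\ell^3).$$

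Let $\pi$ be uniform on these blocks. A singleton in $B$ has $\mathcal R(t,\pi)=1+D^+_{BB}$. A link between $B$ and $B'$ has $\mathcal R(t,\pi)=\frac12+w'D^+w$, where $w=(e_B+e_{B'})/2$. Since $\sum ww'=4I-D/2$,
$$\sum_t\mathcal R(t,\pi)=46b_0+48\operatorname{tr}D^+-\tfrac12(b_0-1)\le\tfrac{119}2b_0+O(\ell^3).$$

In each of $j$ blocks, replace one singleton by a common new treatment $H$. Splitting the current equally among these blocks shows that $\mathcal R(H,\pi)=O(1/j)$. Now add $m$ pairs of blocks. The two blocks of a pair share a link, and each has 48 singletons and three copies of $H$. The resistances to $H$ of the 97 new treatments of a pair sum to $96\cdot\frac{31}{24}+\frac23=\frac{374}3$.

The resulting design has $s=4b_0+7m+j-1=4b-\rho$. By (2.1) and Rayleigh monotonicity,
$$\Phi\le\tfrac{119}2b_0+\tfrac{374}3m+O(\ell^3+m/j).$$
Since $119/2+4\theta=493/6$ and $374/3+7\theta=493/3$, the lemma follows. □

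PROOF OF LEMMA 3.4. Let $\widetilde C$ be the Schur complement onto the treatments in the grounded covering tree. We first show that $\widetilde C\succeq cI$ for an absolute $c>0$.

Delete the singletons. Consider a finite vertex set with $\partial$ boundary edges, containing $a_1$ blocks with $h_B=0$ and $a_2$ blocks with $h_B>0$. It spans a forest, so $\partial\ge\sum(\deg-2)\ge a_1-2a_2$. It contains at most $52(a_1+a_2)+\partial$ treatments. Its total degree is at most twice its size plus $\partial$, and hence is $O(\partial+a_2)$. Cheeger's inequality (Dodziuk [4]; see also [8]) now bounds the squared norm of any finitely supported function by a constant times its energy. Restoring the singletons only changes the constant.

The Markov chain with generator $-C$ lifts to the cover, and grounding only adds killing. Therefore $(e^{-uC})_{tt}$ is at least the sum of $(e^{-u\widetilde C})_{\tilde t\tilde t'}$ over all lifts $\tilde t'$ of $t$, where $\tilde t$ is a fixed lift.

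Let $Z_L$ count the links on cycles of length at most $2L+1$ in the link graph. For such a link, a lift $\tilde t'\ne\tilde t$ contributes at least $e^{-O(L\log L)}$ for $1\le u\le2$. Indeed, each jump along the lifted cycle has rate at least $1/53$, and a link is left at total rate at most 2.

Split the integral $\Phi=\int_0^\infty(\operatorname{tr}e^{-uC}-1)\,du$ at $U=2\ell/c$. We have $\int_0^U(e^{-u\widetilde C})_{\tilde t\tilde t}\,du\ge\widetilde R_t-O(b^{-2})$. So Lemma 3.1 gives
$$\mathcal E(d)+O(\ell)\ge\sum_BF_B+Z_Le^{-O(L\log L)}+e^{-U\lambda}/\lambda,\tag{5.6}$$
where $\lambda$ is the least positive eigenvalue of $C$. All terms on the right are nonnegative, and the left side is $O(\ell^3)$. This proves (i). It also proves (iii), since a ball of radius $L$ has at most $52^{L+1}$ blocks.

By Lemma 3.2, only $O(\ell^3)$ blocks lie outside the three special types. The number of hubs is $\sum y\le\sum\varepsilon=O(\ell^3)$, where the sums run over all hub units. Now (ii) follows from
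$$4b-\rho=s=\sum_B(n_1/2+n_2)-\#\{\text{hubs}\}.$$

For (iv), put $\eta=100^{-2L-2}$. By Lemma 3.2, only the three special types occur in the ball. If (iv) fails, the ball contains a path $B_0,\dots,B_n$ with $1\le n\le2L$, in which $B_0$ has type $(6,1)$, the interior blocks have type $(8,0)$, and $B_n$ does not have type $(8,0)$.

Let $X_i$ refer to the forward unit of $B_i$ and $\delta_i$ to its backward unit. Lemma 3.2 gives $X_0-3\ge1/7-\eta$, and $X_i-3\ge\delta_i-\eta$ at interior blocks. When $X_i\ge3$,
$$\delta_{i+1}=\frac{X_i-3}{7(2X_i+1)}\ge\frac{\min(X_i-3,1/2)}{56}.$$
By induction, $\delta_i\ge100^{-i-1}$. Thus $\delta_n>\eta$, contrary to Lemma 3.2(ii). □

PROOF OF LEMMA 3.5. Let $L=\lfloor\sqrt\ell\rfloor$ and $j=\rho^4$. All but $b^{o(1)}$ blocks are $3L$-clean and farther than $3L$ from every block of type $(1,3)$. The ball of radius $3L$ about such a block has at most one block not of type $(8,0)$. It therefore contains a ball of radius $L$ isomorphic to one in the reference tree. Since these balls have size $b^{o(1)}$, we can greedily choose $j+1$ disjoint ones.

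We use two operations.

(a) At each of the first $j$ centers $B$, choose links $t_1,t_2$ leading to blocks $B_1,B_2$. Replace $t_1$ by $H_0$ in $B$, and $t_2$ by $t_1$ in $B_2$. Then $t_1$ joins $B_1$ to $B_2$, and $t_2$ becomes a singleton.

(b) Take the last center and one neighbor, and group their fourteen other links into pairs $(t_1,t_2)$. In the outer block of each $t_2$, replace $t_2$ by $t_1$. Refill the fourteen inner units with three copies of $H_0$ in each block, the seven treatments $t_2$, and one new singleton.

*The effect in the reference tree.* First perform these operations on $j+1$ disjoint copies of the reference tree. We claim that the total change in the resistances of treatments to infinity, including those of the two new treatments, is
$$\tfrac{17}3+\tfrac{35}6+O(1/j)=\tfrac{23}2+O(1/j).\tag{5.7}$$

Temporarily ground $H_0$. Nothing changes on the branches that have been rejoined in pairs, or at the links joining them. In (a), the resistance of $B$ changes from $7/24$ to $7/25$. By (2.2) and (2.3), the total change from this operation is
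$$45\cdot\frac{32}{25}-44\cdot\frac{31}{24}-\frac23+6q\Big(\frac7{25}-\frac7{24}\Big)=0.\tag{5.8}$$
In (b), the two blocks still have resistance $7/24$ and their common link $2/3$. The change is $8\cdot\frac{31}{24}-7\cdot\frac23=\frac{17}3$.

Now release $H_0$. Its conductance to infinity is $18j/25$. When it is held at potential 1, the squared treatment potentials sum to
$$j(45+6q)(7/25)^2+98=21j/5+98.$$
Releasing $H_0$ adds this sum divided by the conductance, which is $35/6+O(1/j)$. This proves (5.7).

*Transfer to $d$.* Call a quantity *negligible* if it is $O(\ell^{-K})$ for every fixed $K$. Let $\mathcal S$ be the set of the $O(j)$ old treatments in altered blocks. Write $G=C^+$, and let $G_\infty$ be the inverse information operator of the disjoint reference trees. On $\mathcal S\times\mathcal S$, the entries of $G-G_\infty$ and of $G^2-G_\infty^2$ are negligible, as we now show.

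With $J$ the all-ones matrix,
$$G^{i+1}=\int_0^\infty u^i(e^{-uC}-J/v)\,du,\qquad i=0,1.$$
Split the integrals at $T=\ell^{1/4}$. Inside the balls the chain jumps at rate at most 2. Its probability of leaving a ball by time $T$ is therefore negligible, and the finite and infinite kernels agree up to a negligible error until then.

The infinite kernel is bounded by $e^{-cu}$. Hence its tail is negligible, and so are the diagonal entries of $e^{-TC}$ on $\mathcal S$. By the spectral theorem and the Cauchy–Schwarz inequality, the finite tails are at most the largest such entry times $O(T/\lambda+\lambda^{-2})$. They are negligible by Lemma 3.4(i).

The Schur complement of the altered network onto the old treatments is $C+\Delta$. Here $\Delta$ is supported on $\mathcal S\times\mathcal S$, has zero row sums and bounded norm, and is the same in the finite and infinite settings. Its inverse, on contrasts in the finite case, is
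$$\widehat G=G-G(I+\Delta G)^{-1}\Delta G.$$
Thus
$$\operatorname{tr}(\widehat G-G)=-\operatorname{tr}\{(I+\Delta G)^{-1}\Delta G^2\},$$
which involves only the entries of $G$ and $G^2$ on $\mathcal S\times\mathcal S$.

In the infinite setting, $(I+\Delta G_\infty)^{-1}=I-\Delta\widehat G_\infty$. Its restriction to $\mathcal S$ has norm $O(j)$, because every treatment is within bounded Levi distance of an intact branch. So the finite inverse exists, $d_1$ is connected, and the two trace changes differ negligibly. The same holds for the entries of $\widehat G$ on $\mathcal S\times\mathcal S$.

Let $\pi$ be uniform on the old treatments. For either new treatment $t$, $\mathcal R(t,\pi)$ is its resistance to the set of old treatments plus $w'\widehat Gw$, where $w$ is its hitting distribution on that set. This resistance and $w$ are the same in both settings, and $w$ is supported on $\mathcal S$. Now (2.1) and (5.7) give the bound on $\Phi(d_1)$.

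We also obtain $\mathcal R(H_0,\pi)=O(1/j)$. Replacing $\pi$ by the uniform distribution on all $v+2$ treatments changes its square root by $O(1/v)$, which gives the last assertion. □

PROOF OF LEMMA 3.6. Let $H$ be the good hub to be merged. At the second merger, $H_0$ denotes the treatment produced by the first. By Lemmas 2.1 and 3.5, $C^+_{H_0H_0}=O(\rho^{-4})$ at both stages.

We also call regular the $\rho^4$ hub units created by operation (a). The operations do not affect the neighborhoods of the other regular units. By Lemma 3.4(iv), the balls of radius $L_0$ about regular blocks of type $(6,1)$ are disjoint, and all their other blocks have type $(8,0)$.

Let $u,Q,R$ be as in Lemma 2.1 for the pair $H,H_0$, and extend $u$ harmonically to the blocks. Write $u_H=a_1$ and $u_{H_0}=-a_0$. Then $a_0,a_1\ge0$, $R=a_0+a_1$ and $-a_0\le u\le a_1$.

For a unit $\omega$ of $H$ or $H_0$ in block $B$, let $a_\omega$ be the potential of its hub, and let $I_\omega=a_\omega-u_B$ be its current. Then
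$$\sum_{\omega\in H}a_\omega I_\omega=a_1,\qquad\sum_{\omega\in H_0}a_\omega I_\omega=a_0,\qquad\sum_\omega I_\omega^2\le R.\tag{5.9}$$
We allot disjoint portions $\sigma_\omega$ of $Q$ to regular units, so that
$$\sigma_\omega\ge5.762\,a_\omega I_\omega\qquad\text{and}\qquad\sigma_\omega\ge a_\omega^2.\tag{5.10}$$

*Type $(6,1)$.* Let $\sigma_\omega$ be the sum of $u_t^2$ over the singletons and internal links of the ball of radius $L_0$. By harmonicity, the mean potential of the blocks at distance $i$ from its center has the form $\alpha_0+\alpha_17^{-i}$. Hence $I_\omega=18\alpha_1/7$ and $a_\omega=\alpha_0+25\alpha_1/7$.

Replacing potentials by their means at each distance can only reduce $\sigma_\omega$. By (2.3),
$$\sigma_\omega\ge7^{L_0}\alpha_0^2-O(L_0)|\alpha_0\alpha_1|+\Big(\frac{375}7-O(7^{-L_0})\Big)\alpha_1^2.$$
On the other hand, $a_\omega I_\omega=\frac{450}{49}\alpha_1^2+\frac{18}7\alpha_0\alpha_1$. Since $(375/7)/(450/49)=35/6>5.762$, (5.10) holds for a sufficiently large $L_0$.

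*Type $(1,3)$, for units of $H$, provided that $a_0=o(R)$.* The ball of radius $L_0$ about $B$ contains only types $(8,0)$ and $(1,3)$. Ground its outermost blocks and its hubs. The conductance through the link of $B$ is then at most a number that tends to $3/7$ as $L_0\to\infty$. This is because the iterates of $X\mapsto7X/(2X+1)$ decrease from infinity to 3, while a block of type $(1,3)$ supplies exactly 3.

Suppose that $H$ occurs $i$ times in $B$. The maximum principle, applied to $u+a_0\ge0$, gives
$$u_B+a_0\ge i(7/24-\zeta)R,$$
where $\zeta\to0$ as $L_0\to\infty$. In particular, $I_\omega\le(17/24+\zeta)R$. From the singletons of $B$, allot $\sigma_\omega=48u_B^2/i$ to each of the $i$ units. Since
$$\frac{48(7/24)^2}{17/24}=\frac{98}{17}>5.762,$$
(5.10) holds for large $L_0$ and $b$.

We now distinguish two cases.

*Case 1: $r_H\le\rho^2$.* The Cauchy–Schwarz inequality gives $a_0^2\le RC^+_{H_0H_0}$. Also $R\ge1/r_H$, so $a_0/R=O(1/\rho)$. We use only the units of $H$. Their sum in (5.9) is $(1-o(1))R$, and all but a proportion $o(1)$ of them satisfy (5.10), because $H$ is good.

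*Case 2: $r_H>\rho^2$.* We use the units of both hubs, whose sum in (5.9) is $R$. By Lemma 3.4, all but $O(\rho)$ of them are regular units in blocks of type $(6,1)$. So within each hub, all but a proportion $o(1)$ satisfy (5.10).

In either case, the second inequality in (5.10) shows that $\sum a_\omega^2=o(Q)$ over the exceptional units. By the Cauchy–Schwarz inequality and (5.9), these units contribute $o(\sqrt{QR})$ to $\sum a_\omega I_\omega$. Therefore
$$(1-o(1))R\le Q/5.762+o(\sqrt{QR}).$$
Hence $Q/R\ge5.76$ for large $b$, and Lemma 2.1 completes the proof. □
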